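\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}

\title{On Ordering the Square of an Outerplanar Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Agnarsson and Halld\'orsson proved that the square of an outerplanar graph
of maximum degree $\Delta$ has inductiveness at most $\Delta+1$ when
$\Delta\ge5$, and exactly $\Delta$ when $\Delta\ge7$. We give a short proof,
which constructs the required ordering directly, one neighborhood at a time.
The same ordering, with one interchange of two colors, also gives their
theorem that the square is $7$-colorable when $\Delta=6$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

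Two vertices of a graph $G$ are adjacent in its \emph{square} $G^2$ when
their distance in $G$ is at most two. Colorings of squares arise in
frequency assignment, and for planar graphs their study goes back to a
conjecture of Wegner~\cite{Wegner}; see the survey~\cite{Cranston}.

If $G$ has maximum degree $\Delta$, then $G^2$ needs at least $\Delta+1$
colors. One way to match this bound is to list the vertices so that each has
at most $\Delta$ earlier neighbors in $G^2$, and then color greedily.
Agnarsson and Halld\'orsson~\cite{AH} showed that such a list exists for
every outerplanar graph with $\Delta\ge7$. In other words, the
\emph{inductiveness}, or degeneracy, of its square is $\Delta$. Their proof
builds the list from the back, repeatedly contracting an edge at a vertex
that has low degree in both $G$ and $G^2$. To find that vertex they pass to
a leaf block, root its weak dual, and follow two flowcharts that end in ten
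reducible configurations.

\paragraph{Our results.}
We prove their theorem in full by building the list from the front. The
vertices are placed on a line so that no edges cross. In each round we split
an interval at a vertex $m$ and append the unlisted neighbors of $m$,
starting with the outermost ones. Only the first two on each side of $m$ can
be within distance two of an earlier vertex outside the closed neighborhood
of $m$. These four come so early in the round that they meet at most $6$,
$6$, $6$ and $7$ earlier vertices. This count is the whole proof, and it
shows where the threshold $7$ comes from. No blocks, duals, contractions or
unavoidable sets are needed, and both parts of the theorem are obtained at
once.

The count also isolates the only vertex at which seven colors might not
suffice when $\Delta=6$. This leads to a short proof of the hardest coloring
case of~\cite{AH}. Table~\ref{tab:bounds} collects the bounds proved here.
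All are due to Agnarsson and Halld\'orsson, who also showed that they are
attained; our contribution is the proof. We do not revisit their separate
results on $\Delta\le4$, on clique numbers, or on chordal graphs.

\begin{table}[htbp]
\centering
\begin{tabular}{|c||c|c|}
\hline
$\Delta$ & $\ind(G^2)$ & $\chi(G^2)$\\ \hline
$5$      & $\Delta+1$  & $\Delta+2$\\
$6$      & $\Delta+1$  & $\Delta+1$\\
$\ge7$   & $\Delta$    & $\Delta+1$\\ \hline
\end{tabular}
\caption{Upper bounds for an outerplanar graph $G$ of maximum degree $\Delta$.}
\label{tab:bounds}
\end{table}

\paragraph{Related results.}
The equality $\chi(G^2)=\Delta+1$ for $\Delta\ge7$ was also obtained by
Calamoneri and Petreschi~\cite{CP} and by Lih and Wang~\cite{LW}. The
algorithm of~\cite{CP} colors outward from a root, along an ordered
breadth-first search tree. Our argument shares this direction of work, and
is in that respect closer to~\cite{CP} than to~\cite{AH}. Splitting a
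polygon recursively along chords is likewise a standard device.

Hetherington and Woodall~\cite{HW} proved that $G^2$ is
$(\Delta+1)$-choosable already for $\Delta\ge6$. For $\Delta=6$ this is
stronger than our Theorem~\ref{thm:six}, and we do not recover it. Short
arguments have recently been given for two subclasses:
Suvagiya~\cite{Suv} bounds the inductiveness of the square of a cactus, and
Guti\'errez and Ugarte~\cite{GU} treat dynamic colorings, which include
colorings of the square, of maximal outerplanar graphs.

\paragraph{Organization.}
Section~\ref{sec:def} sets up the notation. Section~\ref{sec:ind} proves the
main theorem, and Section~\ref{sec:col} colors the square when $\Delta=6$.

\section{Definitions}
\label{sec:def}

\paragraph{Graph notation.}
Graphs are finite and simple. Adjacency, distance and neighborhoods refer to
$G$ unless another graph is named. We write $N[v]$ for the set consisting of
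$v$ and its neighbors, and $N[S]=\bigcup_{v\in S}N[v]$. A vertex
\emph{sees} the other vertices at distance at most two from it, that is, its
neighbors in $G^2$.

\paragraph{Inductiveness.}
The inductiveness $\ind(H)$ of a graph $H$ is the largest minimum degree of
a subgraph of $H$. If the vertices of $H$ can be listed so that each has at
most $k$ earlier neighbors, then $\ind(H)\le k$, as the last vertex of any
subgraph shows. Since each $N[v]$ is a clique of $G^2$, we always have
$\ind(G^2)\ge\Delta$ and $\chi(G^2)\ge\Delta+1$.

\paragraph{Outerplanar graphs on a line.}
Let the vertices be integers. Two edges $pq$ and $rs$ \emph{cross} if
$p<r<q<s$. The vertices of an outerplanar graph can be numbered $1,\dots,n$
so that no two edges cross~\cite{BK}. Indeed, for $n\ge3$, add edges to
obtain a triangulated polygon and number the vertices around its boundary.
We always use such a numbering, and we write $(a,b)$, $[a,b)$ and $[a,b]$
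for intervals of vertices.

Call $(a,b)$ \emph{sealed} if every neighbor of a vertex of $(a,b)$ lies in
$[a,b]$.

\begin{lemma}
\label{lmm:split}
If $(a,b)$ is sealed and $m$ is the largest neighbor of $a$ in $(a,b)$, then
$(a,m)$ and $(m,b)$ are sealed.
\end{lemma}

\begin{proof}
An edge from $(a,m)$ to a vertex outside $[a,m]$ would cross $am$, so
$(a,m)$ is sealed. A neighbor of a vertex of $(m,b)$ lies in $[a,b]$. It is
not $a$, by the choice of $m$, and it is not in $(a,m)$, which is sealed.
\end{proof}

\section{Inductiveness}
\label{sec:ind}

Here is the main theorem.

\begin{theorem}[Agnarsson and Halld\'orsson~\cite{AH}]
\label{thm:main}
Let $G$ be an outerplanar graph of maximum degree $\Delta$. Then
$\ind(G^2)\le\Delta+1$ if $\Delta\ge5$, and $\ind(G^2)=\Delta$ if
$\Delta\ge7$.
\end{theorem}

Only the upper bounds need proof. We will use only that all degrees are at
most $\Delta$, so we may treat each component separately and assume that $G$
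is connected. Number its vertices $1,\dots,n$ without crossings, and add an
isolated vertex $n+1$ as an end marker.

\paragraph{The ordering.}
We grow a set $S$ of vertices. Its \emph{gaps} are the open intervals
between consecutive members of $S$. Between rounds, every gap is sealed and
the vertices listed so far are those of $N[S]$. We start with $S=\{1,n+1\}$
and list $N[S]$ in any order.

In each round we take a nonempty gap $(a,b)$. It is sealed and $G$ is
connected, so $a$ or $b$ has a neighbor in it. Reflecting the line if
necessary, assume that $a$ has one, and let $m$ be the largest. By
Lemma~\ref{lmm:split}, the gaps of $S\cup\{m\}$ are sealed. Call the
vertices of $N[S]$ \emph{old} and those of $N[m]\setminus N[S]$ \emph{new}.
Note that $a$, $m$ and $b$ are old.

Since $(a,m)$ is sealed, its old vertices are exactly the neighbors of $a$
in it. As edges do not cross, none of these exceeds a neighbor of $m$ in
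$(a,m)$. So we can write the vertices of $(a,m)$ adjacent to $a$ or $m$ as
\[
\cdots<u_{-1}<u_0<u_1<u_2<\cdots,
\]
where $u_i$ is adjacent to $m$ exactly when $i\ge1$. Then $u_i$ is old for
$i\le0$ and new for $i\ge2$, while $u_1$ may be either. Symmetrically, write
the vertices of $(m,b)$ adjacent to $b$ or $m$ as
$\cdots>v_{-1}>v_0>v_1>v_2>\cdots$, where $v_i$ is adjacent to $m$ exactly
when $i\ge1$; see Figure~\ref{fig:round}. Throughout, terms that do not
exist are ignored.

Apart from $a$ and possibly $b$, the neighbors of $m$ are the $u_i$ and
$v_i$ with $i\ge1$. We append them to the list in the order
\begin{equation}
\label{eq:order}
v_1,\ u_1,\ v_2,\ u_2,\ v_3,\ u_3,\ \dots,
\end{equation}
skipping those that are old, and add $m$ to $S$. This ends the round. When
no nonempty gap remains, every vertex has been listed.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.95]
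\foreach \x/\y in {0/1,0/2,0/6,3/6,4/6,5/6,6/7,6/8,8/11,9/11,10/11}
  \draw (\x,0) to[out=60,in=120] (\y,0);
\foreach \x in {0,1,2,6,8,9,10,11} \fill (\x,0) circle (2.5pt);
\foreach \x in {3,4,5,7} \draw[fill=white] (\x,0) circle (2.5pt);
\foreach \x/\lab in {0/{a},1/{u_{-1}},2/{u_0},3/{u_1},4/{u_2},5/{u_3},
                     6/{m},7/{v_2},8/{v_1},9/{v_0},10/{v_{-1}},11/{b}}
  \node[anchor=base] at (\x,-0.5) {$\lab$};
\end{tikzpicture}
\caption{A round, with old vertices black and new vertices white. Other
vertices and edges are omitted.}
\label{fig:round}
\end{figure}

\begin{lemma}
\label{lmm:sees}
If a new vertex $u_i$ sees an old vertex $x\notin N[m]$, then $i\le2$ and
$x\in\{a,u_{i-1},u_{i-2}\}$. Likewise, if a new vertex $v_i$ sees such an
$x$, then $i\le2$ and $x\in\{b,v_{i-1},v_{i-2}\}$.
\end{lemma}

\begin{proof}
We prove the first statement without using that $a$ and $m$ are adjacent, so
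the second follows by symmetry.

An edge inside $(a,m)$ cannot pass over any $u_l$, since it would cross
$au_l$ or $u_lm$. Hence a path inside $(a,m)$ from $u_i$ to $u_j$ visits
every $u_l$ between them, and has length at least $|i-j|$.

Let $P$ be a path of length at most two from $u_i$ to $x$. It avoids $m$
because $x\notin N[m]$, and its second vertex is not $a$ because $u_i$ is
new. As $(a,m)$ is sealed, $P-x$ lies in $(a,m)$ and $x$ lies in $[a,m)$.
If $x\ne a$, then $x=u_j$ with $j\le0<i$, and $i-j\le2$. If $x=a$, then
$P=u_iu_ja$ with $j\le1$, and $i-j\le1$. The statement follows in both
cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A vertex of the initial list sees at most $\Delta$ earlier vertices. Let $w$
be new in some round. Every vertex listed before $w$ is old or belongs to
$N[m]$. By~\eqref{eq:order} and Lemma~\ref{lmm:sees}, the earlier vertices
that $w$ sees therefore lie in the following set $B(w)$:
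\[
\begin{array}{c|l|l}
w & B(w) & \text{size at most}\\ \hline
v_1 & \{a,m,b,u_1,v_0,v_{-1}\} & 6\\
u_1 & \{a,m,b,v_1,u_0,u_{-1}\} & 6\\
v_2 & \{a,m,b,u_1,v_1,v_0\} & 6\\
u_2 & \bigl(\{a,m,b,u_1,v_1,v_2\}\cap N[m]\bigr)\cup\{u_0\}
    & \min\{7,\Delta+1\}\\
u_i,\ v_i\ \ (i\ge3) & N[m]\setminus\{w\} & \Delta
\end{array}
\]
In the row for $u_2$ we used that $a\in N[m]$ and that
$|N[m]\setminus\{u_2\}|\le\Delta$. Every entry in the last column is at most
$\Delta+1$ when $\Delta\ge5$, and at most $\Delta$ when $\Delta\ge7$.
\end{proof}

\subsection{Choosability}

The \emph{choosability} $\ch(H)$ is the least $k$ such that $H$ can be
properly colored whenever each vertex is given its own set of $k$ allowed
colors. Coloring greedily in the order just constructed gives the following
consequence, also from~\cite{AH}.

\begin{corollary}
An outerplanar graph $G$ of maximum degree $\Delta$ satisfies
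$\chi(G^2)\le\ch(G^2)\le\Delta+2$ if $\Delta\ge5$, and
$\chi(G^2)=\ch(G^2)=\Delta+1$ if $\Delta\ge7$.
\end{corollary}

\section{The chromatic number}
\label{sec:col}

When $\Delta=6$, the inductiveness of $G^2$ can be $7$ (see~\cite{AH}), so
no ordering settles this case by counting alone. In our ordering, however,
only $u_2$ can cause difficulty.

\begin{theorem}[Agnarsson and Halld\'orsson~\cite{AH}]
\label{thm:six}
If $G$ is an outerplanar graph of maximum degree $6$, then $\chi(G^2)=7$.
\end{theorem}

\begin{proof}
We run the rounds of Section~\ref{sec:ind}, maintaining a proper
$7$-coloring of $G^2[N[S]]$ with one extra property:
\begin{itemize}
\item[$(*)$] two vertices of $N[S]$ in the same gap have different colors if
at most one vertex of $N[S]$ lies between them.
\end{itemize}
At the start, give the vertices of $N[1]$ distinct colors, and give $n+1$
any color.

In a round, we try to give each new vertex $w$ in turn a color not yet used
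on $B(w)$. This keeps the coloring proper. It also gives $(*)$ in the gap
$(a,m)$, whose colored vertices will be the $u_i$: the old ones are
neighbors of $a$ and so have distinct colors, and for each new one we have
$u_{i-1},u_{i-2}\in B(u_i)$. The same holds in $(m,b)$, and no other gap is
affected.

A color is always available unless $|B(u_2)|=7$. In that case the neighbors
of $m$ are exactly $a,b,u_1,u_2,v_1,v_2$, and we proceed as follows. Color
$v_1$ and $u_1$ as before if they are new. Now $a,m,b,u_1,v_1$ carry five
distinct colors; let $\alpha,\beta$ be the other two. It remains to assign
$\alpha$ and $\beta$ to $u_2$ and $v_2$, in some order, so that $u_2$
differs in color from $u_0$ and $v_2$ from $v_0$. This is possible unless
$u_0$ and $v_0$ have the same color and it is $\alpha$ or $\beta$. Suppose
then that both have color $\alpha$.

If $u_1$ and $v_1$ were both new, then $m$ would be the only old vertex
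between $u_0$ and $v_0$, contrary to $(*)$. Since $m$ is adjacent to both
$a$ and $b$, we may assume by symmetry that $u_1$ is old. Let $\gamma$ be
its color. All colored vertices of $[a,m]$ now lie in $N[a]$. As $(a,m)$ is
sealed and $u_0$ is not adjacent to $m$, the colored vertices seen by $u_0$
lie in $N[a]$, and those seen by $u_1$ lie in $N[a]\cup N[m]$.

Interchange the colors of $u_0$ and $u_1$. The colors on $N[a]$ remain
distinct, and $\alpha$ was not used on $N[m]$, so the coloring is still
proper. Finally, give color $\gamma$ to $v_2$ and color $\beta$ to $u_2$.
These colors do not occur on $B(v_2)$ and $B(u_2)$, respectively, so the
coloring is proper and $(*)$ holds as before.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AH}
G.~Agnarsson and M.~M.~Halld\'orsson.
\newblock On colorings of squares of outerplanar graphs.
\newblock arXiv:0706.1526 (2007). Earlier version in \emph{Proc.\ SODA 2004}.

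\bibitem{BK}
F.~Bernhart and P.~C.~Kainen.
\newblock The book thickness of a graph.
\newblock \emph{J.~Combin.\ Theory Ser.~B}, \textbf{27}:320--331 (1979).

\bibitem{CP}
T.~Calamoneri and R.~Petreschi.
\newblock $L(h,1)$-labeling subclasses of planar graphs.
\newblock \emph{J.~Parallel Distrib.\ Comput.}, \textbf{64}:414--426 (2004).

\bibitem{Cranston}
D.~W.~Cranston.
\newblock Coloring, list coloring, and painting squares of graphs (and other
related problems).
\newblock \emph{Electron.\ J.~Combin.}, Dynamic Survey DS25;
arXiv:2210.05915.

\bibitem{GU}
J.~Guti\'errez and G.~Ugarte.
\newblock On dynamic colorings of planar graphs.
\newblock arXiv:2612.15099 (2026).

\bibitem{HW}
T.~J.~Hetherington and D.~R.~Woodall.
\newblock List-colouring the square of an outerplanar graph.
\newblock \emph{Ars Combin.}, \textbf{101}:333--342 (2011).

\bibitem{LW}
K.-W.~Lih and W.-F.~Wang.
\newblock Coloring the square of an outerplanar graph.
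\newblock \emph{Taiwanese J.~Math.}, \textbf{10}:1015--1023 (2006).

\bibitem{Suv}
V.~Suvagiya.
\newblock Two-distance and list-two-distance coloring of cacti: the subcubic
case and the $C_5$ obstruction.
\newblock arXiv:2609.20204 (2026).

\bibitem{Wegner}
G.~Wegner.
\newblock Graphs with given diameter and a coloring problem.
\newblock Technical report, University of Dortmund (1977).

\end{thebibliography}
\end{document}
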